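\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\CPD}{\textsc{CP-Dec}}
\newcommand{\SAT}{\textsc{3-SAT}}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof that Filling Crosswords is Very Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of filling a crossword grid that has $n$ slots using a
dictionary of $m$ words. Gourv\`es, Harutyunyan, Lampis and Melissinos proved
that, under the randomized ETH, there is an $\epsilon>0$ for which this cannot
be done in time $2^{\epsilon n^2}m^{O(1)}$, even if the alphabet is binary and
all slots have different lengths. We give a one-page proof of their theorem.
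It is a direct deterministic reduction from an arbitrary \SAT{} formula, and
its only combinatorial step is that two columns with fewer than $6k$ occupied
cells each leave one of $12k$ rows free. The reduction is unconditional, so it
keeps its meaning after the recent refutations of the ETH. In particular, it
excludes time $2^{O(n^{2-\epsilon})}m^{O(1)}$ under the Satisfiability
Hypothesis.
\end{abstract}

\section{Introduction}

In a fill-in crossword the player receives a grid and a list of words, but no
clues, and must write a word in every slot so that crossing words agree.
Deciding whether this is possible is a classical NP-complete problem
\cite[GP14]{GJ79}. Following \cite{GHLM21}, we call it \textsc{Crossword Puzzle
Decision} (\CPD{} for short).

Gourv\`es, Harutyunyan, Lampis and Melissinos \cite{GHLM21} studied \CPD{}
parameterized by the number $n$ of slots. Over a fixed alphabet they solve it
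in time $2^{O(n^2)}m^{O(1)}$, where $m$ is the size of the dictionary, by trying
all letters at the crossings. Their main theorem says that, under the
randomized Exponential Time Hypothesis (ETH), the exponent has to be quadratic.
The proof represents groups of variables of a \SAT{} formula by horizontal
slots and groups of clauses by vertical slots. A crossing holds just one bit,
so a group of variables and a group of clauses may have at most one variable in
common. To find such groups, the authors bound the number of occurrences of
each variable, color the incidence graph at random, control the collisions with
the Chernoff and Markov inequalities, and branch on the part of the formula
that had to be discarded.

The simplest earlier argument that we know is due to Koana, Kumabe and Otachi
\cite{KKO26}. Under the deterministic ETH, they exclude time $2^{o(k^2)}$ for
finding a $k\times k$ Boolean matrix whose rows and columns belong to given
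lists. Padding the rows and columns to distinct lengths turns such a matrix
into a crossword, so the removal of randomness should be credited to them. They
use the same kind of groups as \cite{GHLM21}, and obtain them in three stages.
They start from a formula with a bounded number of occurrences per variable,
color a first graph and subdivide its color classes to group the variables, and
then color a second graph to group the clauses.

\subparagraph*{Our Results}
We prove the theorem of \cite{GHLM21} at full strength, for both the
deterministic and the randomized ETH (Theorem~\ref{thm:main}), without
preparing the formula at all. Occurrences are not bounded, variables are not
grouped, and clauses are grouped arbitrarily. This is possible because we drop
a requirement of both earlier proofs, namely that each variable should live in
a single row. In our grid a variable may appear in many rows, and the only job
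of a row is to check that some pairs of its letters are equal. Each such check
can go in any row that has room for it.

The ingredients are familiar. The shape of the grid, and the use of a vertical
slot to hold a satisfying assignment of a group of clauses, come from
\cite{GHLM21}. Chaining together consecutive occurrences of a variable is the
idea behind Tovey's reduction \cite{Tovey84}; here the grid does the chaining.
The count that finds a free row is the one used for greedy edge coloring and
for Clos's non-blocking networks \cite{Clos53}. Equality tests between
occurrences, and a greedy edge coloring of these tests, also appear in recent
work on algorithms for \SAT{} \cite[Section~3.7]{Maj26}. Our contribution is to
observe that these ingredients alone prove the theorem.

In October 2026 two preprints gave subexponential algorithms for \SAT{},
refuting the ETH \cite{Ant26,Ope26} (see \cite{MIT26} for an account). This
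makes any statement conditional on the ETH vacuously true, and we make no use
of these algorithms. The lasting content of the theorem is the reduction behind
it, which we state unconditionally (Lemma~\ref{lem:reduction}). We also record
what it gives under a weaker hypothesis that remains open
(Corollary~\ref{cor:sh}).

\section{Problem Statement and Preliminaries}

An instance of \CPD{} consists of a grid with $n$ slots and a dictionary $\D$
of $m$ words. A \emph{slot} is a horizontal or vertical run of consecutive
cells, and slots of the same direction are disjoint. To \emph{fill} the grid is
to write a letter in each cell of each slot so that every slot, read from left
to right or from top to bottom, is a word of $\D$. The question is whether the
grid can be filled. One may allow or forbid using a word twice. In our
instances all slots have different lengths, so the two versions coincide.

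We write $[k]=\{1,\dots,k\}$, and $(a,b)$ for the cell in row $a$ and column
$b$, counted from the top left corner. A \SAT{} formula has $M\ge1$ clauses,
each with at most three literals, and $N$ variables, each occurring in some
clause. We use the hypothesis of Impagliazzo, Paturi and Zane \cite{IPZ01} in
the same form as \cite{GHLM21}.

\begin{conjecture}[ETH]\label{conj:eth}
For some $\delta>0$, no algorithm decides \SAT{} in time $2^{\delta(N+M)}$.
\end{conjecture}

The \emph{randomized ETH} makes the same claim about randomized algorithms and
their expected running time. The weaker Satisfiability Hypothesis is due to
Stearns and Hunt \cite{SH90}. We state it in the equivalent form given in
\cite[Lemma~2.1]{MIT26}.

\begin{conjecture}[SH]\label{conj:sh}
For every $\delta>0$, no algorithm decides \SAT{} in time
$2^{O((N+M)^{1-\delta})}$.
\end{conjecture}

\section{Parameterized by Total Number of Slots}

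\subparagraph*{Overview}
We cut the formula into about $\sqrt M$ groups of about $\sqrt M$ clauses. Each
group gets a vertical slot, whose word chooses a satisfying assignment of that
group. To make these choices consistent, it is enough that each group agrees,
on each of its variables, with the next group containing that variable. The
horizontal slots carry out these comparisons (see Figure~\ref{fig:labels}).

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{$V_1$} & \multicolumn{1}{c}{$V_2$}
 & \multicolumn{1}{c}{$V_3$} & \multicolumn{1}{c}{$V_4$}\\ \cline{2-5}
$H_1$ & $x$ & $x$ & $z$ & $z$\\ \cline{2-5}
$H_2$ & $y$ & $x$ & $y$ & $x$\\ \cline{2-5}
$H_3$ &     & $z$ & $z$ &    \\ \cline{2-5}
\end{tabular}
\caption{Labels on the crossings for four groups of clauses, with variable sets
$\{x,y\}$, $\{x,z\}$, $\{y,z\}$ and $\{x,z\}$. The links are $(x,1,2)$,
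$(x,2,4)$, $(y,1,3)$, $(z,2,3)$ and $(z,3,4)$. Unused rows are omitted.}
\label{fig:labels}
\end{figure}

\begin{lemma}\label{lem:reduction}
Let $\phi$ be a \SAT{} formula with $M$ clauses and let $k=\lceil\sqrt M\rceil$.
In deterministic time $2^{O(k)}$ one can construct an instance of \CPD{} on the
alphabet $\{0,1\}$, with $13k$ slots of pairwise distinct lengths and
$2^{O(k)}$ words, that can be filled if and only if $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Split the clauses arbitrarily into groups $\phi_1,\dots,\phi_k$ of at most $k$
clauses each. Every group contains at most $3k$ variables.

\smallskip\noindent\textbf{Grid.}
For $i\in[12k]$, the horizontal slot $H_i$ consists of the first $24k+2i$ cells
of row $2i$. For $j\in[k]$, the vertical slot $V_j$ consists of the first
$24k+2j-1$ cells of column $2j$. Thus every $H_i$ crosses every $V_j$, in the
cell $(2i,2j)$. Horizontal lengths are even and vertical lengths are odd, so
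all $13k$ lengths are distinct. None exceeds $48k$.

\smallskip\noindent\textbf{Labels.}
A \emph{link} is a triple $(x,j,j')$ with $j<j'$ such that the variable $x$
occurs in $\phi_j$ and in $\phi_{j'}$, but in no group between them. Take the
links one at a time. For the link $(x,j,j')$, choose a horizontal slot whose
crossings with $V_j$ and $V_{j'}$ are both unlabeled so far, and label these
two cells with $x$.

Such a slot always exists. A group takes part in at most two links for each of
its variables, hence in at most $6k$ links. So when we reach $(x,j,j')$, each of
$V_j$ and $V_{j'}$ has fewer than $6k$ labeled cells, and together they rule
out fewer than $12k$ horizontal slots.

\smallskip\noindent\textbf{Dictionary.}
We put the following binary words in $\D$.
\begin{itemize}
\item For each $H_i$, all words of its length that, written in $H_i$, give
equal letters to cells with equal labels.
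\item For each $V_j$ and each satisfying assignment $\sigma_j$ of $\phi_j$, all
words of its length that, written in $V_j$, give the letter $\sigma_j(x)$ to
every cell labeled $x$. (All labels in $V_j$ are variables of $\phi_j$.)
\end{itemize}
There are fewer than $2^{48k+1}$ binary words of length at most $48k$, and each
group has at most $2^{3k}$ assignments. So $\D$ has size $2^{O(k)}$ and can be
listed by brute force in time $2^{O(k)}$.

\smallskip\noindent\textbf{Correctness.}
Suppose that $\sigma$ satisfies $\phi$. Write $\sigma(x)$ in every cell labeled
$x$, and $0$ in every unlabeled cell. Each slot then reads a word of $\D$.

Conversely, suppose that the grid is filled. As the lengths are distinct, each
slot holds one of the words made for it. In particular, the word in $V_j$ comes
from a satisfying assignment $\sigma_j$ of $\phi_j$. The two cells of a link
$(x,j,j')$ then contain $\sigma_j(x)$ and $\sigma_{j'}(x)$. They lie in the same
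horizontal slot and have the same label, so $\sigma_j(x)=\sigma_{j'}(x)$. The
links of $x$ form a chain through all the groups containing $x$, so all these
groups give $x$ the same value. Hence $\sigma_1,\dots,\sigma_k$ combine into one
assignment, which satisfies every group and therefore $\phi$.
\end{proof}

The lower bound follows by substituting $n=13k$.

\begin{theorem}\label{thm:main}
If the ETH (resp., the randomized ETH) holds, then for some $\epsilon>0$ no
deterministic (resp., randomized) algorithm solves \CPD{} in time (resp.,
expected time) $2^{\epsilon n^2}m^{O(1)}$. This remains true when the alphabet
is binary and all slots have distinct lengths, so that no word can be reused.
\end{theorem}

\begin{proof}
Let $\delta$ be the constant of the hypothesis, set $\epsilon=\delta/170$, and
suppose that such an algorithm exists. Given $\phi$, run it on the instance of
Lemma~\ref{lem:reduction}, for which $n^2=169k^2=169M+O(\sqrt M)$ and
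$m=2^{O(\sqrt M)}$. This decides $\phi$ in total (expected) time
\[
2^{\frac{169}{170}\delta M+O(\sqrt M)},
\]
which is below $2^{\delta(N+M)}$ for all sufficiently large $M$, a
contradiction.
\end{proof}

The same substitution works for the SH, as an instance of the general transfer
principle of \cite{SH90,MIT26}.

\begin{corollary}\label{cor:sh}
If the SH holds, then for every $\epsilon>0$ no deterministic algorithm solves
\CPD{} in time $2^{O(n^{2-\epsilon})}m^{O(1)}$, even when the alphabet is binary
and all slots have distinct lengths.
\end{corollary}

\begin{proof}
We may assume that $\epsilon\le1$. Together with Lemma~\ref{lem:reduction},
such an algorithm would decide \SAT{} in time
$2^{O(k^{2-\epsilon}+k)}=2^{O(M^{1-\epsilon/2})}$, contradicting
Conjecture~\ref{conj:sh}.
\end{proof}

\section{Conclusion}

We showed that any \SAT{} formula with $M$ clauses can be written directly as a
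binary crossword with $13\lceil\sqrt M\rceil$ slots, and that the main theorem
of \cite{GHLM21} follows at once. Under the SH, the best exponent for \CPD{} is
therefore $n^{2-o(1)}$. Two questions remain. How large a factor can be saved
in this exponent by the techniques of \cite{Ant26,Ope26}? And is there a
converse to Corollary~\ref{cor:sh}, that is, would a failure of the SH give an
algorithm for \CPD{} with running time $2^{O(n^{2-\epsilon})}m^{O(1)}$ for some
$\epsilon>0$?

\begin{thebibliography}{99}

\bibitem{Ant26}
Anthropic.
A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, Hexagon:2610.00577, October 2026.

\bibitem{Clos53}
C.~Clos.
A study of non-blocking switching networks.
\emph{Bell System Technical Journal}, 32(2):406--424, 1953.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

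\bibitem{GHLM21}
L.~Gourv\`es, A.~Harutyunyan, M.~Lampis, and N.~Melissinos.
Filling crosswords is very hard.
In \emph{ISAAC 2021}. arXiv:2109.11203.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{KKO26}
T.~Koana, S.~Kumabe, and Y.~Otachi.
Complexity of induced subgraph isomorphism and maximum common induced subgraph
parameterized by cluster vertex deletion number.
arXiv:2608.03845, 2026.

\bibitem{Maj26}
R.~Majdoddin.
Lowered crossover points of Anthropic's subexponential 3-SAT algorithm.
arXiv:2610.41622, 2026.

\bibitem{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher,
J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{Ope26}
OpenAI.
The exponential time hypothesis is false.
Preprint, October 2026.

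\bibitem{SH90}
R.~E. Stearns and H.~B. Hunt~III.
Power indices and easier hard problems.
\emph{Mathematical Systems Theory}, 23:209--225, 1990.

\bibitem{Tovey84}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Applied Mathematics}, 8(1):85--89, 1984.

\end{thebibliography}

\end{document}
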